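\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr A}\newcommand{\cC}{\mathscr C}
\newcommand{\cH}{\mathscr H}\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}\newcommand{\cU}{\mathscr U}
\newcommand{\cW}{\mathscr W}\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\g}{\mathfrak g}\newcommand{\bo}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Ksp}{K_0^{\mathrm{split}}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\add}{add}
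\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fac}{Fac}\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\md}{mod}\DeclareMathOperator{\Indec}{Indec}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\udim}{\underline{dim}}

\begin{document}

\title[Real $c$-vectors and Borel subalgebras]
{Real $c$-vectors of 2-Calabi--Yau categories and\\ Borel subalgebras of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J{\o}rgensen and Yakimov proposed to identify the maximal ideals in the poset of positive $c$-vectors of a 2-Calabi--Yau category with sets of Schur roots of Borel subalgebras of Kac--Moody algebras, and they did so in type $A_\infty$. We determine all cluster tilting subcategories, of finite or infinite rank, for which this identification holds. In infinite rank the Lie algebras are direct limits of Kac--Moody algebras.

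In the connected case of finite rank the answer consists of the acyclic quivers, the quivers of mutation type $A$, the oriented cycles, the oriented squares with two opposite tails, and two sporadic shapes of types $E_6$ and $E_7$. In infinite rank it consists of the categories whose modules form a directed union of the corresponding module categories. We also describe all maximal ideals of real $c$-vectors in an arbitrary 2-Calabi--Yau category, and determine which Borel subalgebras of $\fso_\infty$ occur.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{$c$-vectors and root systems}\label{1.1}
The positive $c$-vectors of an acyclic quiver are its real Schur roots \cite{Ch,ST}. This extends the relation between cluster algebras and finite root systems found by Fomin and Zelevinsky \cite{FZ}. J{\o}rgensen and Yakimov \cite{JY} asked what becomes of it for arbitrary 2-Calabi--Yau (2-CY) categories.

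Let $k$ be an algebraically closed field. Let $\cC$ be an essentially small, $k$-linear, Hom-finite, Krull--Schmidt, triangulated 2-CY category with suspension $\Sigma$ and a cluster tilting subcategory $\cT$. For every cluster tilting subcategory $\cU$, the indices of the objects $u\in\Indec(\cU)$ form a basis of $\Ksp(\cT)$ \cite{DK}. The coordinate functionals $c_\cT(u,\cU)\in\Ksp(\cT)^*$ of these bases are the \emph{$c$-vectors}. The positive ones form a poset $C^+=C^+_\cT(\cC)$ under coordinatewise comparison. An \emph{ideal} of $C^+$ is a non-empty subset which is downward closed and upward directed. Maximal ideals need not be proper, and they cover $C^+$.

A totally ordered set is \emph{sequential} if every element other than the greatest has an immediate successor and every element other than the least has an immediate predecessor.

\begin{theorem}[{J{\o}rgensen--Yakimov \cite[Theorem 1.4]{JY}}]\label{tJY}
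If $\cC$ is an Igusa--Todorov cluster category of type $A_\infty$, then each maximal ideal of $C^+$ is additively isomorphic to the set of roots of a Borel subalgebra of $\fsl_n$ or $\fsl_\infty$. The Borel subalgebras of $\fsl_\infty$ which occur are those given by sequential totally ordered sets.
\end{theorem}

Part (II) of the program in \cite[\S1.1]{JY} asks for a general version: each maximal ideal of $C^+$ should be the set of Schur roots of a Borel subalgebra in a Levi factor of the Kac--Moody algebra of the quiver $Q_\cT$. In this paper we find the exact range of validity of this statement.

Two conventions are needed in reading it. First, Schur roots are taken to be real, since imaginary ones fail to be $c$-vectors already for the Kronecker quiver. Second, in infinite rank $Q_\cT$ does not record the morphisms in the infinite radical of $\cT$, and its Kac--Moody algebra can be too small even when $\md\cT$ is hereditary (Remark \ref{rlimit}). We therefore use direct limits of Kac--Moody algebras.

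Apart from \cite{JY}, the closest earlier work is that of Nakanishi and Stella \cite{NS}. They list the $c$-vectors of all cluster algebras of finite type and show that such a $c$-vector is a real root exactly when its support is a tree. The obstruction we study is visible in their tables. In finite rank, $c$-vectors are known to be dimension vectors of bricks \cite{Ch,Fu,Tr}. Grabowski and Pressland \cite{GP} extended the general theory of $c$-vectors in \cite{JY} to extriangulated categories, allowing loops and 2-cycles. The cluster tilting subcategories with $\md\cT$ hereditary were studied by \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SvR}, using the thread quivers of Berg and van Roosmalen \cite{BvR}.

\subsection{Results on real $c$-vectors}\label{1.2}
We call the elements of $\Indec(\cT)$ \emph{vertices}. For a set $H$ of vertices, let $\cT_H$ be the quotient of $\cT$ by the ideal generated by the vertices outside $H$. For finite $E\subseteq H$, put
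\[
\Lambda_{H,E}=\End_{\cT_H}\Big(\bigoplus_{t\in E}t\Big),
\]
and let $Q_{H,E}$ be the quiver of this algebra.

Let $c\in C^+$ have support $H$. We will see that $c|_E$ is a Schur root of $Q_{H,E}$ for all large finite $E\subseteq H$. We call $c$ \emph{real} if the Tits form of $Q_{H,E}$ takes the value $1$ on $c|_E$ for arbitrarily large $E$. If $H$ is finite, this says that $c$ is a real root of $Q_\cT$.

A subcategory of $\md\cT$ is \emph{wide} if it is closed under kernels, cokernels and extensions. A \emph{chart} is a wide subcategory equivalent to $\rep Q$ for a finite connected acyclic quiver $Q$. A \emph{Levi subcategory} is a Serre subcategory $\cL$ of $\md\cT$ which is a directed union of charts. In \S\ref{3.3} we form the direct limit $\g(\cL)$ of the Kac--Moody algebras of these charts, with a Borel subalgebra $\bo(\cL)$. Taking dimension vectors embeds its root lattice $K_0(\cL)$ in $\Ksp(\cT)^*$. Let
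\[
\Phi(\cL)\subseteq\Ksp(\cT)^*
\]
be the set of \emph{real Schur roots of $\bo(\cL)$}, that is, the union of the sets of real Schur roots of the charts of $\cL$. In finite rank the Levi subcategories correspond to the connected acyclic full subquivers of $Q_\cT$, and $\g(\cL)$ is the derived algebra of the usual Levi factor.

Our first result holds for all $\cC$ and $\cT$.

\begin{theorem}\label{tA}
For every Levi subcategory $\cL$, the set $\Phi(\cL)$ is an ideal of $C^+$ consisting of real $c$-vectors. Every ideal consisting of real $c$-vectors is contained in one of this form. The map $\Phi$ is a bijection from the maximal Levi subcategories to the ideals which are maximal among those consisting of real $c$-vectors.
\end{theorem}

\subsection{The range of validity of the program}\label{1.3}
A \emph{block} of a quiver is a bridge or a maximal 2-connected subgraph of its underlying graph. A \emph{tail} is an arbitrarily oriented line attached at one of its ends. Let $\mathfrak Q$ be the following class of finite connected quivers:
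\begin{enumerate}
\item[(i)] the acyclic quivers;
\item[(ii)] the quivers whose blocks are single arrows or oriented triangles, with each vertex in at most two blocks (the quivers of mutation type $A$ \cite{BV});
\item[(iii)] the oriented cycles of length at least $4$;
\item[(iv)] the oriented square with a tail at one vertex, or at each of two opposite vertices;
\item[(v)] the oriented pentagon or hexagon with one tail consisting of a single arrow.
\end{enumerate}
For $\Gamma\in\mathfrak Q$, let $\cM(\Gamma)$ be the category of finite dimensional representations of $\Gamma$ on which every path of length $n-1$ along a simple oriented $n$-cycle acts as zero.

We call $\cT$ \emph{connected} if it is not a direct sum of two non-zero subcategories. The quiver $Q_\cT$ may still be disconnected. The following is our main result. It makes no assumption on the rank, on loops or 2-cycles, or on the existence of an enhancement of $\cC$.

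\begin{theorem}\label{tB}
Let $\cT$ be connected. The following are equivalent.
\begin{enumerate}
\item[(a)] Every maximal ideal of $C^+$ is the set $\Phi(\cL)$ of real Schur roots of $\bo(\cL)$ for some Levi subcategory $\cL$.
\item[(b)] Every positive $c$-vector is real.
\item[(c)] Every finite set of objects of $\md\cT$ lies in a wide subcategory equivalent to $\cM(\Gamma)$ for some $\Gamma\in\mathfrak Q$.
\end{enumerate}
When these conditions hold, the maximal ideals of $C^+$ correspond bijectively to the maximal Levi subcategories, and there is only one if and only if $\md\cT$ is hereditary. If there are several, then each $\g(\cL)$ is a direct limit of simple Lie algebras of type $A$, $D$ or $E_6$, and $\Phi(\cL)$ consists of all roots of $\bo(\cL)$.
\end{theorem}

In finite rank, (c) says that $\md\cT\simeq\cM(\Gamma)$ with $\Gamma\in\mathfrak Q$. In infinite rank, one of the four infinite families (i)--(iv) is cofinal in (c), so $\Gamma$ can be taken from that family throughout. The categories of Theorem \ref{tJY} satisfy the conditions; see Remark \ref{rIT}. On the other hand, the conditions fail in type $D_4$ for the quiver made of two oriented triangles with a common arrow. There $C^+$ has the greatest element $(1,1,1,1)$, on which the Tits form is $-1$.

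Condition (a) uses the natural identification of $c$-vectors with roots. In finite rank we show that no other identification gives further cases.

\begin{theorem}\label{tC}
Let $\cT$ be connected of finite rank, and assume that no cluster tilting subcategory of $\cC$ has loops or 2-cycles. Then conditions {\rm(a)--(c)} hold if and only if every maximal ideal of $C^+$ is additively isomorphic to some set of real roots of some symmetric Kac--Moody algebra.
\end{theorem}

We do not prove an analogue of Theorem \ref{tC} in infinite rank.

Finally, for a countably infinite totally ordered set $Y$, put
\[
\Delta^+_{\fso}(Y)=\{\ep_y\pm\ep_z\mid y>z\text{ in }Y\}.
\]
These are the positive systems of the root system $D_\infty$ of $\fso_\infty$ \cite{DP}. The last assertion of Theorem \ref{tJY} has the following counterpart.

\begin{theorem}\label{tD}
The set $\Delta^+_{\fso}(Y)$ is additively isomorphic to the set of roots of some $\bo(\cL)$ if and only if $Y$ is sequential and has a least element. In that case there are $\cC$ and $\cT$ with $C^+_\cT(\cC)\cong\Delta^+_{\fso}(Y)$.
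\end{theorem}

Section \ref{s2} relates $c$-vectors to bricks in arbitrary rank, and Section \ref{s3} proves Theorem \ref{tA}. The main work is the implication (b)$\Rightarrow$(c). In Section \ref{s4} we derive the list $\mathfrak Q$ from a condition on the minuscule vertices of Dynkin subquivers. In Section \ref{s5} we show that, under (b), either $\md\cT$ is hereditary or it is a directed union of length categories to which Section \ref{s4} applies. Theorems \ref{tB}--\ref{tD} are proved in Section \ref{s6}.

\section{$c$-vectors and bricks}\label{s2}

\subsection{Conventions}\label{2.1}
Let $\cA=\md\cT$ be the category of finitely presented contravariant functors on $\cT$. The category $\cT$ is a dualizing variety, so $\cA$ is abelian with projective covers and injective envelopes. The functor $FX=\cC(-,X)|_\cT$ induces an equivalence $\cC/[\Sigma\cT]\simeq\cA$; see \cite{KR1,IY}. A vertex $t$ gives the projective $P_t=Ft$, the injective $I_t=F\Sigma^2t$ and the simple $S_t$, all in $\cA$.

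All quivers are Ext-quivers. Thus $Q_\cT$ has $\dim\Ext^1(S_s,S_t)$ arrows $s\to t$, and it is locally finite. For $M\in\cA$ we write $\udim M\in\Ksp(\cT)^*$ for its dimension vector, $\supp M$ for its support, and $\Fac M$ for the class of quotients of finite sums of copies of $M$. The modules supported in $H$ form a Serre subcategory $\cA_H$. Restriction to a finite set $E\subseteq H$ identifies the $\cT_H$-modules presented by objects of $\add E$ with $\md\Lambda_{H,E}$; the inverse functor is right exact.

Put $\chi(M,N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. For $M$ in a wide subcategory $\cW$, the following are equivalent: $\chi(M,-)$ is additive on $\cW$; $\Ext^1(M,-)$ is right exact on $\cW$; the Yoneda functor $\Ext^2_\cW(M,-)$ vanishes. If this holds for all $M\in\cW$, then $\cW$ is \emph{hereditary}. This property passes to wide subcategories and directed unions.

A \emph{brick} is a module with endomorphism ring $k$. It is \emph{exceptional} if it has no self-extensions. A \emph{semibrick} is a finite set of pairwise Hom-orthogonal bricks. The modules filtered by a semibrick form a wide subcategory $\cW$, which is a length category with the given bricks as its simple objects \cite{R}. For a full subquiver $\Gamma'$ of the quiver of $\cW$, we write $\cW_{\Gamma'}$ for the corresponding Serre subcategory of $\cW$. A non-split extension of two Hom-orthogonal bricks is a brick.

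\subsection{The antisymmetrized Euler form}
The next lemma is due to Palu \cite{P} in finite rank.

\begin{lemma}\label{lPalu}
For $N\in\cA$ there is $b_N\in\Ksp(\cT)$ such that
$\chi(N,M)-\chi(M,N)=\langle\udim M,b_N\rangle$ for all $M\in\cA$.
\end{lemma}

\begin{proof}
Write $N=FY$ and choose triangles $t_1\to t_0\to Y\to\Sigma t_1$ and $t^0\to t^1\to\Sigma^{-1}Y\to\Sigma t^0$ with $t_i,t^i\in\cT$. They splice to a complex $t^0\to t^1\to t_1\to t_0$. Since $F\Sigma\cT=0$, the sequences
\[
P_{t^1}\to P_{t_1}\to P_{t_0}\to N\to0,\qquad 0\to N\to I_{t^0}\to I_{t^1}\to I_{t_1}
\]
are exact. So the complex $M(t_0)\to M(t_1)\to M(t^1)\to M(t^0)$ has cohomology $\Hom(N,M)$, $\Ext^1(N,M)$, $D\Ext^1(M,N)$, $D\Hom(M,N)$, where $D$ is the $k$-dual. Take Euler characteristics.
\end{proof}

\begin{lemma}\label{larrow}
If $\Ext^1(M,N)\ne0$, then $Q_\cT$ has an arrow from $\supp M$ to $\supp N$.
\end{lemma}

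\begin{proof}
Let $P_1\to P_0\to M$ be a minimal presentation. Then $\Hom(P_1,N)\neq0$, so $P_1$ has a summand $P_v$ with $v\in\supp N$. Hence $\Ext^1(M,S_v)\ne0$. The dual argument gives $h\in\supp M$ with $\Ext^1(S_h,S_v)\ne0$.
\end{proof}

The following is a variant of the criteria for heredity in \cite{KR2,SvR}.

\begin{lemma}\label{lglue}
Let $\cW\subseteq\cA$ be wide.
\begin{enumerate}
\item Let $\cX,\cY$ be hereditary Serre subcategories of $\cW$ with $\cX\cap\cY=0$ and $\Ext^1(\cY,\cX)=0$. The objects $M$ with an exact sequence $0\to Y_M\to M\to X_M\to0$, where $Y_M\in\cY$ and $X_M\in\cX$, form a hereditary Serre subcategory $\cS$ of $\cW$.
\item If $\cW$ is generated by a semibrick and $\Gamma'$ is an acyclic full subquiver of its quiver, then $\cW_{\Gamma'}\simeq\rep\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class $\cS$ is closed under subobjects and quotients, and it is closed under extensions because $\Ext^1(\cY,\cX)=0$. The functors $M\mapsto Y_M$ and $M\mapsto X_M$ are exact. For $X\in\cX$ and $Y\in\cY$ we have
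\[
\chi(Y,M)=\chi(Y,Y_M),\qquad \chi(M,X)=\chi(X_M,X).
\]
So $\chi(Y,-)$ and $\chi(-,X)$ are additive on $\cS$. By Lemma \ref{lPalu}, so is $\chi(X,-)$. Thus $\Ext^2_\cS(X,-)=\Ext^2_\cS(Y,-)=0$, and $\cS$ is hereditary.

(2) Remove a sink and use (1) and induction to see that $\cW_{\Gamma'}$ is hereditary. A hereditary length category over $k$ with finite acyclic quiver $\Gamma'$ is equivalent to $\rep\Gamma'$ \cite{Ga}.
\end{proof}

\subsection{Rigid objects and bricks}
The results of this subsection are known in finite rank \cite{AS,AIR,DIJ,Fu,Tr}. We include proofs which are valid in any rank.

\begin{lemma}\label{lrigid}
If $X\in\cC$ is rigid, then $\Ext^1(FX,\Fac FX)=0$. Conversely, let $f\colon t_1\to t_0$ give a minimal presentation of an indecomposable $M\in\cA$. If $\Ext^1(M,\Fac M)=0$, or if $M(f)$ is surjective, then the cone $X$ of $f$ is an indecomposable rigid object with $FX=M$.
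\end{lemma}

\begin{proof}
Let $X$ be the cone of a morphism $f\colon t_1\to t_0$ in $\cT$, and put $M=FX$. For $N\in\cA$ we have natural maps
\[
\Ext^1(M,N)\hookrightarrow\Coker N(f)\cong D\Hom(N,F\Sigma X),
\]
because $F\Sigma X=\Ker(I_{t_1}\to I_{t_0})$. If $X$ is rigid, then $M(f)$ is surjective. Hence so is $N(f)$ for $N\in\Fac M$, which proves the first claim.

Now let $M$ be indecomposable and $f$ minimal, so that $X$ is indecomposable. Suppose $M(f)$ is not surjective. Let $N$ be the image of a non-zero map $M\to F\Sigma X$, and let $S\subseteq N$ be simple. The map $\Coker S(f)\to\Coker N(f)$ is non-zero, and its source is $\Ext^1(M,S)$ by minimality. So $\Ext^1(M,N)\ne0$.

It remains to treat the case where $M(f)$ is surjective. A morphism $X\to\Sigma X$ in $[\Sigma\cT]$ factors through $X\to\Sigma t_1$, and is therefore zero. So $\cC(X,\Sigma t_0)\to\cC(X,\Sigma X)$ vanishes, and so does its dual $\cC(X,\Sigma X)\to\cC(t_0,\Sigma X)$. Thus every morphism $X\to\Sigma X$ factors through $\Sigma t_1$ and is zero.
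\end{proof}

\begin{proposition}\label{pbrick}
\begin{enumerate}
\item Let $c=c_\cT(u,\cU)\in C^+$, let $e\to u$ be right almost split in $\cU$, and put $B=\Coker(Fe\to Fu)$. Then $B$ is a brick and $\udim B=c$. Moreover $\Hom(Fu,B)=k$, and $\Hom(Fu',B)=0$ for all other $u'\in\Indec(\cU)$.
\item Let $X$ be indecomposable and rigid with $M=FX\ne0$. Then $\udim\big(M/(\rad\End M)M\big)$ belongs to $C^+$ and has the same support as $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a vertex $t$, take a triangle $t\to u^0\to u^1\to\Sigma t$ in which $t\to u^0$ is a minimal left $\cU$-approximation. By \cite[Theorem 1.3(1)]{JY}, $\langle c_\cT(u,\cU),[t]\rangle$ is the multiplicity of $u$ in $u^0$ minus its multiplicity in $u^1$. By \cite[Proposition 2.1]{DK}, at most one of these multiplicities is non-zero.

(1) The multiplicity of $u$ in $u^0$ is $\dim B(t)$, so $\udim B=c$. By Lemma \ref{lrigid}, $\Ext^1(Fu',-)$ vanishes on the image of $Fe\to Fu$. So every map $Fu'\to B$ is induced by a morphism $u'\to u$. Radical morphisms induce zero. This computes $\Hom(Fu',B)$, and gives $\End B\subseteq\Hom(Fu,B)=k$.

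(2) We use a co-Bongartz completion; compare \cite[Theorem 1.6]{SvR} and \cite{LPZ}. For $t\in\cT$ take a triangle $t\to X_t\to Y_t\to\Sigma t$ with $t\to X_t$ a minimal left $\add X$-approximation. Put $\cU=\add\{X,Y_t\mid t\in\cT\}$. Then $\Ext^1_\cC(Y_t,X)=0$. If $\Ext^1_\cC(X,Z)=0$, then $\Ext^1_\cC(Y_t,Z)$ is the cokernel of $\cC(X_t,Z)\to\cC(t,Z)$. This vanishes for $Z=Y_s$, as every morphism $t\to Y_s$ lifts to $X_s$. So $\cU$ is rigid.

Let $\Ext^1_\cC(X,Z)=0$ and take a triangle $t_1\to t_0\to Z$. Let $G$ be the homotopy pushout of $t_0\leftarrow t_1\to X_{t_1}$, and $G'$ that of $G\leftarrow t_0\to X_{t_0}$. The octahedral axiom gives triangles
\[
X_{t_1}\to G\to Z,\qquad t_0\to G\to Y_{t_1},\qquad X_{t_0}\to G'\to Y_{t_1},\qquad G\to G'\to Y_{t_0}.
\]
The first and third split. So $Z$ is a summand of $G\in\Sigma^{-1}\cU*\cU$, and this class is closed under summands \cite[Proposition 2.1]{IY}. For any object of $\cC$, the cone $Z$ of a right $\add\Sigma^{-1}X$-approximation satisfies $\Ext^1_\cC(X,Z)=0$. Hence $\cC=\Sigma^{-1}\cU*\cU$, and $\cU$ is cluster tilting.

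The morphism $t\to X_t$ is a minimal left $\cU$-approximation. The multiplicity of $X$ in $X_t$ is $\dim B(t)$, where $B=M/(\rad\End M)M$. By Nakayama's lemma it is positive exactly when $M(t)\ne0$. If $M(t)=0$, then $Y_t=\Sigma t\not\cong X$. Therefore $c_\cT(X,\cU)=\udim B$.
\end{proof}

In part (1), put $H=\supp B$. If $B$ is presented over $\cT_H$ by objects of $\add E$, then $B|_E$ is a brick. So $c|_E$ is a Schur root of $Q_{H,E}$, as claimed in \S\ref{1.2}.

\section{Hereditary supports and Borel subalgebras}\label{s3}

\subsection{Hereditary sets of vertices}\label{3.1}
\begin{definition}
A set $H$ of vertices is \emph{hereditary} if $\cA_H$ is hereditary and contains $P^H_t=\cT_H(-,t)$ and $I^H_t=D\cT_H(t,-)$ for all $t\in H$.
\end{definition}

In this case $\cT_H$ is a semi-hereditary dualizing variety and $\cA_H=\md\cT_H$. For finite $E\subseteq H$, let $\cW_E\subseteq\cA_H$ consist of the modules presented by the $P^H_t$ with $t\in E$, and $\cW^E$ of those copresented by the $I^H_t$ with $t\in E$. These are the left and right $\Hom$- and $\Ext^1$-perpendicular categories of $\{S_x\mid x\in H\setminus E\}$ in $\cA_H$, so they are wide. Restriction gives exact equivalences
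\[
\cW_E\simeq\md\Lambda_{H,E}\simeq\cW^E .
\]
Hence $Q_{H,E}$ is acyclic and these categories are equivalent to $\rep Q_{H,E}$. Any finite set of objects of $\cA_H$ lies in $\cW_E\cap\cW^E$ for large $E$. In particular, an indecomposable object of $\cA_H$ without self-extensions is exceptional.

Let $0\neq B\in\cA$ be such that its subobjects form a chain and $\dim B(t)\le1$ for all vertices $t$. Each non-zero subobject is then the submodule $B_{\ge x}$ generated at one vertex $x$. Order $\supp B$ by reverse inclusion of these submodules. The first vertex is the top and the last is the socle. Since simple modules lie in $\cA$, the order is sequential. There is an arrow $x\to x^+$ from each vertex to its successor.

We call $B$ a \emph{segment} if these arrows are single and are the only arrows of $Q_\cT$ between vertices of $\supp B$. Segments are bricks, and their non-zero subquotients are segments. By \emph{cutting} a segment at finitely many of its arrows we mean passing to the factors of the corresponding filtration.

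\begin{lemma}\label{lseg}
If $H$ is hereditary, then every module in $\cA_H$ has a finite filtration by segments.
\end{lemma}

\begin{proof}
It suffices to treat the $P^H_t$. By the classification in \cite[\S7]{BvR}, a semi-hereditary dualizing variety is the path category of a strongly locally finite thread quiver. This means a locally finite quiver without infinite paths in which some arrows are replaced by \emph{threads}, that is, by sequential totally ordered sets with a least and a greatest element.

If $t$ is a vertex of the underlying quiver, then $\rad P^H_t$ is a finite sum of projectives at immediate successors of $t$. If $t$ is interior to a thread ending in $y$, then $P^H_t/P^H_y$ is a segment. Repeating these two steps gives the filtration, because only finitely many paths of the underlying quiver start at a given vertex.
\end{proof}

\subsection{The supports of real $c$-vectors}
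\begin{lemma}\label{lsupp}
Let $B$ lie in a hereditary Serre subcategory $\cS$ of $\cA$, and let $\Ext^1(B,B)=0$. Then $H=\supp B$ is hereditary and $\cA_H\subseteq\cS$.
\end{lemma}

\begin{proof}
Let $t\in H$. Let $P$ be the image and $K$ the kernel of the map $P_t\to B^m$ given by a basis of $B(t)$. If $N$ is a subquotient of $B$, then every map $P_t\to N$ kills $K$, so $\Hom(K,N)\cong\Ext^1(P,N)$. The left side is left exact in $N$. The right side is right exact, and it vanishes for $N=B$ as a quotient of $\Ext^1(B^m,B)$. So both vanish on all subquotients of $B$, including the $S_v$ with $v\in H$.

Thus $K$ is generated outside $H$, and $P^H_t=P\in\cS$. Dually $I^H_t\in\cS$. The $P^H_t$ generate $\cA_H$, so $\cA_H\subseteq\cS$.
\end{proof}

\begin{proposition}\label{preal}
For $c\in C^+$ the following are equivalent:
{\rm(1)} $c$ is real;
{\rm(2)} $\supp c$ is hereditary;
{\rm(3)} $\supp c$ lies in a hereditary set.
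In this case $c$ is the dimension vector of an exceptional module.
\end{proposition}

\begin{proof}
Let $u$, $e$ and $B$ be as in Proposition \ref{pbrick}(1).

(1)$\Rightarrow$(2). Put $H=\supp c$. Take a large $E$ such that the Tits form of $Q=Q_{H,E}$ is $1$ on $c|_E$. Since $B|_E$ is a brick, a dimension count shows that its orbit is dense in the affine space of all representations of $Q$ with dimension vector $c|_E$. So an element of $kQ$ which annihilates $B|_E$ annihilates all these representations. It then annihilates all those of dimension vector $(1,\dots,1)$, which occur as summands.

Long paths annihilate $B|_E$, so $Q$ is acyclic. On representations of dimension vector $(1,\dots,1)$, distinct parallel paths now act by distinct monomials. Hence $B|_E$ is faithful over $kQ$, and $\Lambda_{H,E}$ is the path algebra of $Q$.

As $E$ is arbitrarily large, $B$ is faithful over $\cT_H$. So $P^H_t$ is the image of a map $P_t\to B^m$ and lies in $\cA$; dually $I^H_t\in\cA$. Finally, semi-heredity can be tested on full subcategories with finitely many objects \cite[Proposition 3.1]{BvR}, so $\cA_H=\md\cT_H$ is hereditary.

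(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $H\supseteq\supp c$ be hereditary. Every $M\in\cA$ has a largest quotient $\overline M$ in $\cA_H$, and $\Ext^1(\overline M,N)\subseteq\Ext^1(M,N)$ for $N\in\cA_H$. By Lemma \ref{lrigid}, $G=\overline{F(u\oplus e)}$ satisfies $\Ext^1(G,\Fac G)=0$. So its indecomposable summands are bricks.

By Proposition \ref{pbrick}(1), exactly one indecomposable summand $M_0$ of $\overline{Fu}$ has a non-zero map to $B$, and every indecomposable summand of $G$ with such a map is isomorphic to $M_0$. The exact sequence $\overline{Fe}\to\overline{Fu}\to B\to0$ gives an exact sequence $0\to R\to M_0\to B\to0$ with $R\in\Fac G$. Since $M_0$ is a brick, $\Hom(M_0,R)=0$. So $R$ is generated by summands of $G$ with no maps to $B$, and $\Hom(R,B)=0$. Therefore $\Ext^1(B,B)\subseteq\Ext^1(M_0,B)=0$.

By Lemma \ref{lsupp} we may now take $H=\supp B$. For large $E$, the module $B\in\cW_E$ restricts to an exceptional representation of $Q_{H,E}$. So $c$ is real.
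\end{proof}

\subsection{The Lie algebra of a Levi subcategory}\label{3.3}
Let $\cL$ be a Levi subcategory. For a chart $\cW\subseteq\cL$, let $\g_\cW$ be the derived complex Kac--Moody algebra of its quiver. Its root lattice is $K_0(\cW)$, and its invariant form $(\,,)$ is the symmetrization of $\chi$.

If $\cW\subseteq\cW'$, then $K_0(\cW)\to K_0(\cW')$ preserves the non-degenerate form $\chi$, so it is injective. It sends the simple roots to positive real roots $\beta_i$. For $i\ne j$, the vectors $\beta_i-\beta_j$ and $\beta_j+(1-(\beta_i,\beta_j))\beta_i$ have square length greater than $2$, so they are not roots. By the Serre presentation \cite[Theorem 9.11]{Kac}, suitably normalized root vectors for the $\pm\beta_i$ define a homomorphism $\g_\cW\to\g_{\cW'}$. It is graded and injective in degree zero, hence injective. This is the standard embedding attached to a $\pi$-system; see \cite{CR}.

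If we require the embedding to commute with the Chevalley involutions, the root vectors are unique up to sign. So there are finitely many choices for each pair $\cW\subseteq\cW'$. Finitely many charts admit compatible choices, obtained by embedding them in a common upper bound. By compactness, compatible choices exist for all pairs. We define
\[
\g(\cL)=\varinjlim\g_\cW,
\]
and let $\bo(\cL)$ be the union of the standard Borel subalgebras. Their roots lie in $K_0(\cL)$ and do not depend on the choices. Similar limits appear in \cite{DP,ASS}.

Each chart $\cW$ has a sincere exceptional object $B$. By Lemma \ref{lsupp}, $H=\supp B$ is hereditary and
\begin{equation}\label{echart}
\cW\subseteq\cW_E\subseteq\cA_H\subseteq\cL\qquad\text{for large finite }E\subseteq H.
\end{equation}
The map $\udim$ is injective on $K_0(\cW_E)$, hence on $K_0(\cL)$. Under this embedding, $\Phi(\cL)$ is the set of dimension vectors of the exceptional objects of $\cL$.

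\subsection{Proof of Theorem \ref{tA}}
Let $B\in\cL$ be exceptional. Since $\cL$ is a hereditary Serre subcategory, $\Ext^1(B,\Fac B)=0$. By Lemma \ref{lrigid} and Proposition \ref{pbrick}(2), $\udim B\in C^+$. By Lemma \ref{lsupp}, $H=\supp B$ is hereditary and $\cA_H\subseteq\cL$. By Proposition \ref{preal}, every $c\in C^+$ with $c\le\udim B$ is real and lies in $\Phi(\cL)$.

Any two elements of $\Phi(\cL)$ come from one chart. The real Schur roots of a connected acyclic quiver form a directed poset: in the Dynkin case there is a highest root, and otherwise all coordinates of the preprojective roots tend to infinity. Hence $\Phi(\cL)$ is an ideal.

Conversely, let $I$ be an ideal of real $c$-vectors. By Proposition \ref{preal}, each $c\in I$ is the dimension vector of an exceptional module with hereditary support. For large $E\subseteq\supp c$, the category $\cW_E$ contains this module as a sincere brick, so $\cW_E$ is a chart. Thus the directed union $\cL=\bigcup_{c\in I}\cA_{\supp c}$ is a Levi subcategory, and $I\subseteq\Phi(\cL)$.

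Finally, \eqref{echart} shows that any Levi subcategory $\cL$ is the union of the $\cA_{\supp c}$ with $c\in\Phi(\cL)$. So $\cL\subseteq\cL'$ if and only if $\Phi(\cL)\subseteq\Phi(\cL')$, and the bijection follows. \qed

\section{The classification for length categories}\label{s4}

In \S\S\ref{4.1}--\ref{4.3} we prove the following result. Its hypotheses are in force there.

\begin{proposition}\label{pfinite}
Let $\cW\subseteq\cA$ be generated by a semibrick and have a connected quiver $\Gamma$. Assume that the support of every brick of $\cW$, as a full subquiver of $\Gamma$, is a Dynkin quiver. Then $\Gamma\in\mathfrak Q$, every block of $\Gamma$ is an arrow or an oriented cycle, and $\cW\simeq\cM(\Gamma)$.
\end{proposition}

\subsection{Minuscule vertices}\label{4.1}
Simple objects, and non-split extensions of two distinct simple objects, are bricks. So the underlying graph of $\Gamma$ has no loops or multiple edges. By Lemma \ref{lglue}(2), every connected acyclic full subquiver supports a brick, so it is Dynkin. In particular every chordless cycle of $\Gamma$ is oriented.

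A vertex of a Dynkin diagram is \emph{minuscule} if its coefficient in the highest root is $1$. These are all vertices of $A_n$, the three leaves of $D_n$, the ends of the two long arms of $E_6$, one leaf of $E_7$, and no vertex of $E_8$.

\begin{lemma}\label{lmin}
Let $\Gamma'$ be a connected acyclic full subquiver, and let $v$ be a vertex such that $\Gamma'\cup\{v\}$ has an oriented cycle. Then all neighbours of $v$ in $\Gamma'$ are minuscule, and their number is even.
\end{lemma}

\begin{proof}
For $i\in\Gamma'$, let $b_i$ be $1$ if $i\to v$, be $-1$ if $v\to i$, and be $0$ otherwise. Let $S$ be the simple object of $\cW$ at $v$. Let $\beta$ be a sincere positive root of $\Gamma'$, with brick $M$. A non-split extension of $M$ and $S$, in either order, would be a brick with support $\Gamma'\cup\{v\}$. So there is none, and Lemma \ref{lPalu} gives
\[
\sum_i b_i\beta_i=\chi(S,M)-\chi(M,S)=0.
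\]
For $\beta=(1,\dots,1)$ this gives the parity claim. One can pass from this root to the highest root through sincere roots by adding one simple root at a time. Each non-minuscule simple root is added at some step, so $b_i=0$ for non-minuscule $i$.
\end{proof}

\subsection{The shape of the quiver}\label{4.2}
If $\Gamma$ is a tree, Proposition \ref{pfinite} follows from Lemma \ref{lglue}(2). Assume that $\Gamma$ has a cycle.

\smallskip\noindent
\emph{Step 1: every block is an arrow or an oriented cycle.}
Otherwise there are a chordless cycle $O$ and a path joining two distinct vertices of $O$ whose interior $w_1,\dots,w_r$ is non-empty and avoids $O$. Take $r$ minimal. If $r\ge2$, then the $w_i$ form an induced path, and the only edges between them and $O$ are one at $w_1$ and one at $w_r$. For any $r$, call the vertices of $O$ adjacent to some $w_i$ the \emph{feet}.

Suppose there are exactly two feet $a,b$ and they are adjacent. Then $(O\setminus\{a\})\cup\{w_1,\dots,w_r\}$ is an induced path in which $a$ has three neighbours. This contradicts Lemma \ref{lmin}.

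In all other cases, each arc of $O$ between consecutive feet forms a chordless cycle with the $w_i$. The two such cycles through a given foot share the edge joining it to the $w_i$. Since $O$ is oriented, they cannot both be oriented. This is again a contradiction.

\smallskip\noindent
\emph{Step 2: the case without branch vertices.}
Call a vertex a \emph{branch vertex} if it has three pairwise non-adjacent neighbours. If there is none, then each vertex lies in at most two blocks, and a cycle of length at least $4$ meets no other block. So $\Gamma$ is in family (ii) or (iii). From now on, assume that there is a branch vertex.

\smallskip\noindent
\emph{Step 3: there is no triangle.}
Otherwise choose a branch vertex $z_0$ and a triangle $\Delta$ at minimal distance $r\ge0$. Let $z_0,\dots,z_r$ be a shortest path to $\Delta$, and write $\Delta=\{z_r,z_{r+1},v\}$. Since $\Delta$ is a block, the path $z_0,\dots,z_{r+1}$ is induced and $v$ is adjacent to no $z_i$ with $i<r$.

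By Step 1, the neighbours of $z_0$ induce a disjoint union of edges and points, with at least three components. So $z_0$ has two non-adjacent neighbours $x,y$ outside the component of $z_1$. Suppose $x$ is adjacent to $z_i$, with $i\ge2$ minimal. Then $x,z_0,\dots,z_i$ is a block with at least four vertices. Hence $i\le r$, and $z_i$ is a branch vertex closer to $\Delta$, which is impossible. The same holds for $y$.

So $x,y,z_0,\dots,z_{r+1}$ span a diagram $D_{r+4}$. The vertex $v$ is adjacent to $z_r$, which is not a leaf. This contradicts Lemma \ref{lmin}.

\smallskip\noindent
\emph{Step 4: $\Gamma$ is a cycle with tails.}
There is no triangle and no induced $\widetilde D_4$, so all degrees are at most $3$. Fix a cycle $O$, of length $n\ge4$. At a vertex of $O$ of degree $3$, the third edge is a bridge. Follow it through vertices of degree $2$; all edges met are bridges. Reaching another vertex of degree $3$ would give an induced diagram $\widetilde D_m$. So we reach a leaf. Thus $\Gamma$ consists of $O$ and at least one tail, with at most one tail at each vertex.

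\smallskip\noindent
\emph{Step 5: the possible tails.}
Suppose there is a tail with $r\ge1$ edges at $a\in O$. Let $v\in O$ be farthest from $a$. Then $O\setminus\{v\}$ and this tail form a tree with three arms, of lengths
\[
r,\qquad\lfloor(n-2)/2\rfloor,\qquad\lceil(n-2)/2\rceil.
\]
By Lemma \ref{lmin}, the ends of the last two arms are minuscule. So the lengths are $(r,1,1)$, $(1,1,2)$ or $(1,2,2)$. That is, $n=4$, or $n\in\{5,6\}$ and $r=1$.

Suppose there are tails at two vertices $a\ne b$. Unless $n=4$ and $a,b$ are opposite, $a$ has a neighbour $v\in O$ which is neither equal nor adjacent to $b$. Then $O\setminus\{v\}$ and the two tails form a tree which branches at $b$ and in which $a$ is not a leaf. This contradicts Lemma \ref{lmin}. Hence $\Gamma$ is in family (iv) or (v).

\subsection{The relations}\label{4.3}
By Gabriel's description of length categories \cite{Ga}, $\cW$ is equivalent to the category of nilpotent representations of $\Gamma$ satisfying certain relations.

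Suppose that a path of length $n-1$ along an $n$-cycle $O$ acts non-trivially. Then some $M\in\cW$ has simple top and support containing $O$. Choose $M$ of minimal length. For a nilpotent endomorphism $\varphi$, each $\varphi^iM/\varphi^{i+1}M$ is a quotient of $M/\varphi M$, so $M/\varphi M$ has the same support as $M$. By minimality $\varphi=0$. Thus $M$ is a brick, contrary to our hypothesis.

So $\cW$ is the module category of a quotient of the monomial algebra defining $\cM(\Gamma)$. By Step 1, this algebra has at most one non-zero path between any two vertices. Any further relation is therefore a path. But each non-zero path spans a full linear subquiver $\Gamma'$, and it acts non-trivially because $\cW_{\Gamma'}\simeq\rep\Gamma'$. Hence $\cW\simeq\cM(\Gamma)$. This proves Proposition \ref{pfinite}. \qed

\subsection{The indecomposable objects of $\cM(\Gamma)$}
\begin{lemma}\label{lconv}
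If $\Gamma\in\mathfrak Q$ is not acyclic, then the support of every indecomposable object of $\cM(\Gamma)$ is a Dynkin quiver of type $A$, $D$ or $E_6$.
\end{lemma}

\begin{proof}
In families (ii) and (iii) we have string algebras without bands, and every string runs along an induced path.

In family (iv), $\Gamma$ is of mutation type $D$; it has type III in \cite{V}. In family (v), number the cycle $1\to2\to\dots\to n\to1$ with the tail at $1$. Mutating at $2,3,\dots,n-1$ in turn gives a tree with arms of lengths $1$, $2$ and $n-3$. So $\Gamma$ is of mutation type $E_6$ or $E_7$.

A quiver of Dynkin mutation type is the quiver of a cluster-tilted algebra, which has as many indecomposable modules as there are positive roots \cite{BMR1,BMR3}. If the quiver has just one cycle, of length $n$, then the relations are the paths of length $n-1$ along it \cite[Theorem 4.2]{BMR2}. So the module category is $\cM(\Gamma)$, and it suffices to count the indecomposables with acyclic support. The numbers of sincere positive roots of $A_m$, $D_m$ and $E_6$ are $1$, $m-2$ and $7$.

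In family (iv), let the tails at the opposite vertices $a,b$ have $p,q\geq1$ vertices, counting $a$ and $b$. Deleting one of these tails leaves $D_{p+2}$ or $D_{q+2}$, where $D_3=A_3$. These two subquivers have two simple modules in common. There are $2pq$ acyclic connected supports containing both $a$ and $b$, all of type $A$. The total is
\[
(p+2)(p+1)+(q+2)(q+1)-2+2pq=(p+q+2)(p+q+1),
\]
which is the number of positive roots of $D_{p+q+2}$.

In family (v), there are $n(n-1)$ indecomposables on the cycle and one at the end of the tail. The other connected acyclic supports consist of the tail together with $i$ vertices of the cycle before $1$ and $j$ after it, where $i+j\le n-2$. Listing them by type $A,D_4,D_5,D_6,E_6$, we get
\[
20+1+7+2+2\cdot3=36,\qquad 30+1+9+2+2\cdot3+2\cdot4+7=63
\]
for $n=5$ and $n=6$. These are the numbers of positive roots of $E_6$ and $E_7$.
\end{proof}

\section{Reduction to length categories}\label{s5}

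In this section $\cT$ is connected and all positive $c$-vectors are real. We prove condition (c) of Theorem \ref{tB}.

\subsection{Supports of rigid objects}
Let $\cH$ be the family of non-empty sets $\supp FX$ with $X\in\cC$ indecomposable and rigid.

\begin{lemma}\label{lH}
\begin{enumerate}
\item Every $H\in\cH$ is hereditary and is the support of an exceptional module.
\item The quiver $Q_\cT$ has no loops or 2-cycles, and every module in $\cA$ has a finite filtration by segments.
\item If a chart lies in a hereditary Serre subcategory of $\cA$, then the union of the supports of its objects belongs to $\cH$. In particular, if $M$ is indecomposable and supported in a hereditary set, then $\supp M\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Propositions \ref{pbrick}(2) and \ref{preal}, $H=\supp FX$ is hereditary. The module $FX$ is indecomposable without self-extensions, hence exceptional.

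(2) The set $H=\supp P_t$ lies in $\cH$. A loop or 2-cycle through $t$ would lie in $H$, and would appear in the acyclic quiver of $\cW_E$ for large $E$. By Lemma \ref{lseg} each $P_t$ is filtered by segments, hence so is each module.

(3) Apply Lemma \ref{lrigid} to a sincere exceptional object of the chart. For the last claim, choose $\cW_E$ containing $M$, and use the Serre subcategory of $\cW_E$ generated by $M$.
\end{proof}

Call $H\in\cH$ \emph{large} if $\cA_H$ contains an indecomposable with self-extensions. Equivalently, some $\Lambda_{H,E}$ is representation-infinite. A member of $\cH$ containing a large one is large. Let $\partial H$ be the set of vertices outside $H$ which are joined to $H$ by an arrow in either direction.

\subsection{The case of a large support}
\begin{lemma}\label{lvertex}
Let $H\in\cH$ be large. Then $\partial H$ is finite, and $H\cup\{v\}\in\cH$ for all $v\in\partial H$.
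\end{lemma}

\begin{proof}
Let $B$ be exceptional with support $H$, and let $v\in\partial H$. We first show that $H\cup\{v\}$ lies in a member of $\cH$. Suppose not. By Lemma \ref{lPalu} there is $b\in\Ksp(\cT)$ with
\begin{equation}\label{eb}
\dim\Ext^1(M,S_v)-\dim\Ext^1(S_v,M)=\langle\udim M,b\rangle\qquad(M\in\cA_H).
\end{equation}
As there are no 2-cycles, $b$ has a non-zero coefficient at some vertex of $H$. Choose a finite $E\subseteq H$ which contains all vertices of $H$ occurring in $b$, such that $B\in\cW_E\cap\cW^E$ and $\Lambda=\Lambda_{H,E}$ is representation-infinite. The algebra $\Lambda$ is connected, since $B|_E$ is a sincere brick. An object of $\cW_E$ or $\cW^E$ with sincere restriction has support $H$, since its composition factors in that category include those of $B$.

Let $N$ be an indecomposable preprojective $\Lambda$-module such that $\tau N$ and $\tau^{-1}N$ are sincere. This excludes only finitely many preprojectives. Let $M\in\cW_E$ and $M'\in\cW^E$ restrict to $N$. By Lemma \ref{lrigid}, the cone $X$ of a minimal presentation $t_1\to t_0$ of $M$ over $\cT$ is indecomposable and rigid. Consider
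\[
F\Sigma X=\Ker(I_{t_1}\to I_{t_0}).
\]
The image of $t_1\to t_0$ in $\cT_H$ is again a minimal presentation, because $\Hom$ and $\Ext^1$ to simple modules are the same in $\cA_H$ as in $\cA$. So the submodule $\Ker(I^H_{t_1}\to I^H_{t_0})$ of $F\Sigma X$ lies in $\cW^E$ and restricts to $\tau N$. Hence $H\subseteq\supp F\Sigma X\in\cH$.

If $\Ext^1(M,S_v)\ne0$, then $v$ is a summand of $t_1$. The radical map $I_{t_1}\to I_{t_0}$ kills the socle, so $S_v\subseteq F\Sigma X$, contrary to our assumption. Thus $\Ext^1(M,S_v)=0$. The dual argument, with $\Sigma^{-1}$ and $\tau^{-1}$, gives $\Ext^1(S_v,M')=0$.

The right side of \eqref{eb} has the same value on $M$ and $M'$, so this value is zero. But the dimension vectors of the modules $N$ span $\mathbb Z^E$, since they include the images of the projective roots under a power of the Coxeter transformation. Thus $b$ vanishes on $H$, a contradiction.

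So $H\cup\{v\}$ lies in a hereditary set. It follows that $\Ext^1(-,S_v)$ and $\Ext^1(S_v,-)$ are exact on $\cA_H$. One of them is non-zero on a simple subquotient of $B$, hence on $B$. This happens for only finitely many $v$, since $B$ is finitely presented and copresented. A non-split extension of $B$ and $S_v$ is a brick with support $H\cup\{v\}$, so Lemma \ref{lH}(3) finishes the proof.
\end{proof}

Adding vertices one at a time does not cross an infinite segment. This is done in the next lemma.

\begin{lemma}\label{lthread}
Let $H\in\cH$ be large, and let $B$ be a segment whose support $V$ meets $H\cup\partial H$. Then $H\cup V\in\cH$.
\end{lemma}

\begin{proof}
First suppose that $V\cap H=\varnothing$ and that exactly one arrow joins $V$ and $H$. Since $B$ is a quotient of some $P_t$, we have $V\in\cH$. By Lemmas \ref{larrow} and \ref{lglue}(1), $\cA_H$ and $\cA_V$ lie in a hereditary Serre subcategory. So $\Ext^1$ between them is exact in both variables. Exceptional modules with supports $H$ and $V$ therefore have a non-zero $\Ext^1$ in exactly one direction, and they generate a chart. Lemma \ref{lH}(3) gives $H\cup V\in\cH$.

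In general, cut $B$ on both sides of each vertex of the finite set $V\cap\partial H$. Let $B'$ be a piece whose support avoids $\partial H$. We claim that $\supp B'$ is contained in $H$ or disjoint from it. Let $x\in H\cap\supp B'$. By Lemma \ref{larrow}, $\Ext^1(P^H_x,S_w)=0$ for $w\notin\partial H$. So the kernel of $P_x\to P^H_x$ is generated at vertices of $\partial H$, where $B'$ vanishes. Hence $B'_{\ge x}$ is a quotient of $P^H_x$, and all vertices of $B'$ after $x$ lie in $H$. Dually, so do all vertices before $x$. This proves the claim.

If $V\cap\partial H$ is empty, we conclude that $V\subseteq H$. Otherwise add the vertices of $V\cap\partial H$ to $H$ by Lemma \ref{lvertex}. It remains to add finitely many intervals $[x,y]$ of $V$ which avoid $H\cup\partial H$. Since $B$ is a segment, such an interval is joined to the set constructed so far only by the arrows $x^-\to x$ and $y\to y^+$, and at least one of them exists. If only one exists, use the first paragraph. If both exist, add $[x,y]\setminus\{y\}$, if it is non-empty, by the first paragraph. Then add $y$ by Lemma \ref{lvertex}.
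\end{proof}

\begin{proposition}\label{plarge}
If $\cH$ has a large member, then $\cA$ is hereditary and condition {\rm(c)} holds.
\end{proposition}

\begin{proof}
Let $H$ be large, and let $M$ be an indecomposable module whose support meets $H$. Filter $M$ by segments, and add their supports to $H$ by Lemma \ref{lthread} for as long as possible. If some segments were left, they would have no $\Hom$ or $\Ext^1$ with the others in either direction, by Lemma \ref{larrow}. Then $M$ would decompose. Hence $H\cup\supp M\in\cH$.

Apply this repeatedly to the modules $P_t$ and $I_t$. Since $\cT$ is connected, any finitely many projectives lie in one $\cA_{H'}$ with $H'\in\cH$. The same then holds for any finitely many modules, so $\cA$ is hereditary. Thus $\Indec(\cT)$ is a hereditary set. The categories $\cW_E$ with $\End_\cT(\bigoplus_{t\in E}t)$ connected give (c).
\end{proof}

\subsection{The case without large supports}
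Assume now that no member of $\cH$ is large. Then the quivers $Q_{H,E}$ with $H\in\cH$ are disjoint unions of Dynkin quivers.

\begin{lemma}\label{lsmall}
Every semibrick in $\cA$ with connected quiver satisfies the hypothesis of Proposition \ref{pfinite}.
\end{lemma}

\begin{proof}
We first show that every brick $B\in\cA$ lies in some $\cA_H$ with $H\in\cH$. Let $B$ be presented by objects of $\add E$ with $E$ finite, and put $\Lambda=\End_\cT(\bigoplus_{t\in E}t)$.

An indecomposable $\tau$-rigid $\Lambda$-module has the form $M|_E$, where $M\in\cA$ is indecomposable with a minimal presentation $f$ in $\add E$ and $M(f)$ is surjective \cite[Proposition 2.4]{AIR}. By Lemma \ref{lrigid}, $\supp M\in\cH$. Roots of Dynkin quivers have coordinates at most $6$, so $\dim M(t)\le6$ for all vertices $t$. Modules without self-extensions have open orbits, so there are finitely many in each dimension. Thus $\Lambda$ is $\tau$-tilting finite.

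Over a $\tau$-tilting finite algebra, every brick is a quotient of an indecomposable $\tau$-rigid module \cite[Theorems 4.1 and 4.2]{DIJ}. So $B$ is a quotient of one of the modules $M$, and $B\in\cA_H$ for $H=\supp M$.

Now let $\cW$ be generated by a semibrick, and let $B\in\cW$ be a brick with support $\Gamma'$ in the quiver of $\cW$. Then $\cW_{\Gamma'}\subseteq\cA_H$, so $\cW_{\Gamma'}$ lies in some $\cW_{E'}\subseteq\cA_H$. Hence $\chi$ is biadditive on $\cW_{\Gamma'}$, and $\chi(N,N)>0$ for every non-zero $N$ in it. So the Tits form of $\Gamma'$ is positive on non-zero non-negative vectors, and $\Gamma'$ is Dynkin.
\end{proof}

\begin{lemma}\label{lcut}
Any finitely many segments $B_1,\dots,B_r$ are filtered by a single semibrick.
\end{lemma}

\begin{proof}
Call an arrow \emph{marked} if it joins consecutive vertices of some $B_l$. Consider the equivalence relation on marked arrows generated by having the same source or the same target. We claim that its classes are finite.

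Suppose not. As $Q_\cT$ is locally finite, K\"onig's lemma gives an infinite walk of distinct marked arrows in which consecutive arrows alternately share their sources and their targets. Two of these arrows belong to the same $B_l$; put $V=\supp B_l$. So there is a walk $x_0,\dots,x_m$ of this kind with $m\ge2$ and $x_0,x_1,x_m\in V$.

Cut $B_l$ on both sides of each $x_i\in V$. The pieces and the modules $S_{x_i}$ form a semibrick, since distinct ones have disjoint supports. Its quiver $\Gamma$ contains the walk, and it contains a path through the pieces of $B_l$. So $\Gamma$ is connected. By Lemma \ref{lsmall} and Proposition \ref{pfinite}, its blocks are arrows or oriented cycles.

Two distinct arrows with the same source or the same target therefore lie in different blocks. So the walk changes block at each step, and it traces a path in the tree of blocks and vertices of $\Gamma$. Thus every path in $\Gamma$ from $x_0$ to $x_m$ contains all the $x_i$. Applying this to the path through the pieces of $B_l$ gives $x_2\in V$. Then $V$ contains two arrows with the same source or target, although $B_l$ is a segment. This proves the claim.

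Let $\mathfrak a$ be the union of the classes of those marked arrows which end at the top of some $B_l$ or start at the socle of some $B_l$. It is finite. Cut each $B_l$ at all of its arrows in $\mathfrak a$. Let $\varphi\colon B'\to B''$ be a non-zero map between pieces. The top $x$ of $B'$ lies in $\supp B''$. Every marked arrow ending at $x$ belongs to $\mathfrak a$, so $x$ is also the top of $B''$. Hence $\varphi$ is surjective. Dually, $\varphi$ is injective. So the isomorphism classes of the pieces form a semibrick.
\end{proof}

\begin{proposition}\label{psmall}
If $\cH$ has no large member, then condition {\rm(c)} holds.
\end{proposition}

\begin{proof}
Take finitely many modules, which we may assume indecomposable. Since $\cT$ is connected, we can add finitely many $P_t$ so that all these modules are linked by chains of non-zero morphisms. By Lemmas \ref{lH}(2) and \ref{lcut}, they are filtered by a semibrick. Being linked, they are filtered by one connected component of it. Now apply Lemma \ref{lsmall} and Proposition \ref{pfinite}.
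\end{proof}

\section{The maximal ideals of $C^+$}\label{s6}

\subsection{Proof of Theorem \ref{tB}}
The maximal ideals cover $C^+$, so Theorem \ref{tA} gives (a)$\Leftrightarrow$(b) and the bijection with maximal Levi subcategories. Propositions \ref{plarge} and \ref{psmall} give (b)$\Rightarrow$(c).

Assume (c). The wide subcategories $\cW\simeq\cM(\Gamma)$ with $\Gamma\in\mathfrak Q$ form a directed family with union $\cA$. Suppose that one of them contains an indecomposable with self-extensions. By Lemma \ref{lconv}, all larger ones have acyclic quivers. Then $\cA$ is hereditary, and (b) follows from Proposition \ref{preal}.

Otherwise, let $c=\udim B\in C^+$ with $B$ a brick. Then $B$ is exceptional. For each $\cW$ containing $B$, the Serre subcategory $\cW(B)$ of $\cW$ generated by $B$ is a chart, by Lemma \ref{lconv}. The directed union of the $\cW(B)$ is a hereditary Serre subcategory of $\cA$. By Lemma \ref{lsupp} and Proposition \ref{preal}, $c$ is real. This proves (b).

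Now assume the equivalent conditions. If $\cA$ is hereditary, then it is itself a Levi subcategory, so there is one maximal ideal. Conversely, suppose $C^+=\Phi(\cL)$. Each $\supp P_t$ is the support of an element of $C^+$, so $P_t\in\cL$ by Lemma \ref{lsupp}. Then $\cA=\cL$ is hereditary.

Finally, suppose that $\cA$ is not hereditary. A chart of a Levi subcategory $\cL$ then lies in some $\cW\simeq\cM(\Gamma)$ with $\Gamma$ not acyclic. If $B$ is a sincere exceptional object of the chart, then $\cW(B)$ is a chart of $\cL$ containing the given one. It has type $A$, $D$ or $E_6$ by Lemma \ref{lconv}. All positive roots of these types are real Schur roots, which gives the last assertion. \qed

\begin{remark}\label{rIT}
In an Igusa--Todorov category, a positive $c$-vector is the indicator function of the set $H$ of diagonals of the triangulation which cross a given diagonal \cite[\S7]{JY}. This set is a finite concatenation of fans \cite[\S6]{JY}. So $Q_{H,E}$ is a Dynkin quiver of type $A$ for large $E$, and (b) holds.
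\end{remark}

\begin{remark}\label{rlimit}
The path category of every strongly locally finite thread quiver is a cluster tilting subcategory of some 2-CY category \cite[Theorem 1.4]{SvR}. Take a quiver of type $\widetilde D_5$ and replace its middle arrow by the thread consisting of $\mathbb N$ followed by $-\mathbb N$. Then $C^+=\Phi(\md\cT)$ is an ideal, and it contains infinite arithmetic progressions of affine roots. But $Q_\cT$ is a disjoint union of two quivers of type $D_\infty$, whose root system contains no three collinear points. So $C^+$ cannot be realized in the Kac--Moody algebra of $Q_\cT$. This is the reason for the second convention in \S\ref{1.1}.
\end{remark}

\subsection{Proof of Theorem \ref{tC}}
In finite rank each $\g(\cL)$ is a symmetric Kac--Moody algebra, so (a) implies the stated condition. Assume that condition; we prove (b). By Lemma \ref{lglue}(2), the hereditary sets are the acyclic full subquivers of $Q_\cT$. By Theorem \ref{tA}, their real Schur roots lie in $C^+$.

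Let $S$ be a connected full subquiver. For $s\ne t$ in $S$, choose a shortest unoriented path from $s$ to $t$ in $S$. Its vertices span a line, possibly with multiple arrows. Choose a real Schur root $\beta_{st}$ whose support is this line. We claim:
\begin{quote}
$(\dagger)$ If $c\in C^+$ has support $S$ and $c\ge\beta_{st}$ for all $s\neq t$, then $c$ is real.
\end{quote}
Indeed, a maximal ideal containing $c$ contains the simple roots of $S$ and all $\beta_{st}$. So there is a quadratic form on $\mathbb Z^S$ which equals $1$ on these vectors and on $c$. By induction on the distance from $s$ to $t$, its value on $\beta_{st}$ forces its $(s,t)$-coefficient to be that of the Tits form. So the Tits form is $1$ on $c$.

If $Q_\cT$ has no multiple arrows, all entries of $\beta_{st}$ are at most $1$, and $(\dagger)$ gives (b). If $Q_\cT$ is acyclic, (b) holds as well. We show that the remaining case cannot occur.

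Let $H$ be a maximal connected acyclic full subquiver containing a given multiple arrow, and let $v\in\partial H$. Then $S=H\cup\{v\}$ is not acyclic. We can choose all $\beta_{st}$ with $v$-coordinate at most $1$. To do so when $v$ lies on the line, start with $S_v$ and add one vertex at a time by a universal extension or coextension with its simple module.

By \eqref{eb} and the spanning argument in Lemma \ref{lvertex}, infinitely many indecomposable preprojective $M\in\cA_H$ satisfy $\Ext^1(S_v,M)\ne0$ or $\Ext^1(M,S_v)\ne0$. All coordinates on $H$ of $\udim\tau_H^{\pm1}M$ tend to infinity. The opposite category of $\cC$ has the same positive $c$-vectors \cite[Proposition 3.5]{JY}. So, passing to it if necessary, we obtain an exceptional $M\in\cA_H$ with $\Ext^1(S_v,M)\ne0$ and $\udim\tau_H^{-1}M\ge\beta_{st}|_H$ for all $s\ne t$.

Write $M=FX$ with $X$ indecomposable and rigid. Let $N=\tau_S^{-1}M$ be the inverse Auslander--Reiten translate in $\cA_S$. It is indecomposable and has $S_v$ as a quotient. Comparing minimal injective copresentations shows that $N$ is the largest quotient of $F\Sigma^{-1}X$ in $\cA_S$, and that $\tau_H^{-1}M$ is the largest quotient of $N$ in $\cA_H$.

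The first fact gives $\Ext^1(N,\Fac N)=0$. By the second, radical endomorphisms of $N$ induce zero on the brick $\tau_H^{-1}M$. By Lemma \ref{lrigid} and Proposition \ref{pbrick}(2), there is therefore $c\in C^+$ with support $S$ and $c\ge\udim\tau_H^{-1}M$. By $(\dagger)$, $c$ is real. So $S$ is hereditary, a contradiction. \qed

\subsection{Proof of Theorem \ref{tD}}
Suppose that the roots of $\bo(\cL)$ are identified additively with $\Delta^+_{\fso}(Y)$. A sublattice of finite rank then contains finitely many roots, so all charts of $\cL$ are Dynkin. Hence the positive roots are exactly the classes of the indecomposables of $\cL$. By \eqref{echart} and Lemma \ref{lseg}, each is a sum of classes of segments.

Let $y>z$. In a decomposition of $\ep_y-\ep_z$ into positive roots, one term has the form $\ep_y-\ep_w$. So some segment has such a class. If this segment is simple, its class is not a sum of two positive roots, and $w$ is the immediate predecessor of $y$. Otherwise its top and socle give two distinct roots $\alpha$, neither a sum of two positive roots, such that $\ep_y-\ep_w-\alpha$ is a positive root. They must be $\ep_y-\ep_{y^-}$ and $\ep_{w^+}-\ep_w$, where $y^-$ is the immediate predecessor of $y$ and $w^+$ the immediate successor of $w$. So $y$ has an immediate predecessor in both cases. Symmetrically, $z$ has an immediate successor. Thus $Y$ is sequential.

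Some segment $B$ has class $\ep_a+\ep_b$ with $a>b$. If $Y$ had no least element, we could choose $b>y>z$ and write
\[
\ep_a+\ep_b=2(\ep_b-\ep_y)+(\ep_a-\ep_b)+(\ep_y-\ep_z)+(\ep_y+\ep_z).
\]
Then $\dim B(t)\ge2$ for some vertex $t$, which is impossible.

Conversely, let $Y$ be sequential with first elements $y_0<y_1<y_2<y_3$. Choose a cofinal sequence $y_3=a_0<a_1<\cdots$, finite if $Y$ has a greatest element. Form a thread quiver on $(Y\setminus\{y_0\})\cup\{*\}$ as follows. Join $y_2$ by single arrows to $*$, $y_1$ and $y_3$. Orient the intervals $[a_i,a_{i+1}]$ linearly, in alternating directions. This thread quiver is strongly locally finite, so its path category is a cluster tilting subcategory $\cT$ of a 2-CY category by \cite[Theorem 1.4]{SvR}.

By Theorem \ref{tB}, $C^+=\Phi(\md\cT)$. Cutting the line $Y\setminus\{y_0\}$ at finitely many arrows, including those on both sides of $y_2$, and discarding an unbounded last piece, gives interval modules. Together with $S_*$ they generate a chart of type $D$, and these charts exhaust $\md\cT$ by Lemma \ref{lseg}. Write $1_J$ for the indicator function of $J$, and put
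\[
\ep_y=\tfrac12\big(1_{\{*\}}-1_{\{y_1\}}\big)+1_{(y_0,y]}\qquad(y\in Y).
\]
These vectors are linearly independent, and the positive roots of the charts are exactly the vectors $\ep_y\pm\ep_z$ with $y>z$. Hence $C^+\cong\Delta^+_{\fso}(Y)$. \qed

\end{document}
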